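\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
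\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}

\title{Modular Abelian Surfaces without Division Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11F46; 11F80}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calegari, Chidambaram, and Ghitza that fifteen explicit
genus two Jacobians with induced mod-$3$ representation are modular. Polynomial identities that can
be checked by hand replace the machine computation of $3$-division fields. Their two further
examples, which use the prime~$5$, are not treated.
\end{abstract}

\maketitle

\section{Introduction}

Let $C/\Q$ be a curve of genus two with Jacobian~$A$. One calls $A$ \emph{modular} if its completed
$L$-function is the spin $L$-function of a cuspidal Siegel eigenform of weight two. In that case
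$L(A,s)$ is entire and has the expected functional equation. The first modular surfaces with
$\End_{\C}(A)=\Z$ were found in~\cite{BPVY,BK} by computing with Siegel modular forms. Boxer,
Calegari, Gee, and Pilloni then proved a criterion that involves only the torsion of~$A$. Write
$\rhobar_{A,3}:G_{\Q}\to\GSp_4(\F_3)$ for the representation on~$A[3]$.

\begin{theorem}[{\cite[Propositions~10.1.1 and~10.1.3]{BCGP}}] \label{thm:bcgp}
Let $A/\Q$ be a principally polarized abelian surface. Then $A$ is modular provided that:
\begin{enumerate}
\item $A$ has good ordinary reduction at~$3$ and is $3$-distinguished, that is, Frobenius has
distinct eigenvalues on~$A[3](\Fbar_3)$;
\item $\rhobar_{A,3}$ is vast and tidy;
\item $\rhobar_{A,3}\otimes\Fbar_3$ is induced from a representation of~$G_F$ with cyclotomic
determinant, where $F$ is a real quadratic field unramified at~$3$.
\end{enumerate}
\end{theorem}

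By~\cite[\S7.5, especially Lemma~7.5.21]{BCGP}, condition~(2) holds whenever the image of
$\rhobar_{A,3}$ is one of the following groups, which we name as in~\cite{CCG}. (They all
contain~$-1$, so it does not matter whether one uses $A[3]$ or its dual.)
\begin{enumerate}
\item[(a)] The stabilizer $G_{2304}$ of an unordered pair of complementary orthogonal planes. It
has a normal subgroup $Q_8\times Q_8\subset\SL_2(\F_3)\times\SL_2(\F_3)$.
\item[(b)] Its index three subgroups $G=G_{768}$ and~$G'_{768}$, for which
$(G\cap\Sp_4(\F_3))/(Q_8\times Q_8)$ is $S_3$ and~$\Z/6\Z$ respectively.\footnote{This is the
labeling used in the table of~\cite{CCG}. The abelianizations printed in~\cite[Lemma~1.2]{CCG}
would exchange the two names. Nothing else depends on the choice.}
\item[(c)] The group $G_{480}=\widetilde{A}_5\rtimes\Z/2\Z$, where
$\widetilde{A}_5\subset\GL_2(\F_9)$ has center~$\Z/4\Z$ and projective image~$A_5$.
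\end{enumerate}

Calegari, Chidambaram, and Ghitza~\cite[Theorem~3.2]{CCG} list fifteen curves whose modularity they
deduce from Theorem~\ref{thm:bcgp}. The hard part is to bound the image of~$\rhobar_{A,3}$ from
above. For each curve they apply elimination to the multiplication formulas on the Kummer surface,
factor the resulting polynomials of degree~$40$, and compute Galois groups by machine. They then
obtain $\End_{\C}(A)=\Z$ from the classification of Sato--Tate groups. For quintic models, the
elimination can now be replaced by a universal polynomial with $1673$ terms~\cite[\S3.1]{CCR}. The
later result~\cite[Theorem~A]{BCGP2} requires $\rhobar_{A,3}$ to be surjective and unramified
at~$2$, and so does not cover these curves.

The purpose of this note is to prove their theorem, with the exact images, without computing any
torsion field. As in~\cite{CCG}, the modularity lifting theorem is taken from~\cite{BCGP}. Our main
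observation is that twelve of the curves are bisections of a rational elliptic surface over~$F$ with
constant $3$-torsion. The torsion sections then cut out the required plane in~$A[3]$, and everything
reduces to one binary quartic over~$F$. Eleven of these curves are values of a single formula. The
other three are rational points on twists of the Burkhardt quartic by quintic fields.

Families of elliptic curves with constant $3$-torsion go back to Hesse; see~\cite{RS,Fisher} for
their arithmetic. The divisors of order three that we use are the classical ones attached to
equations $y^2=G^2+\lambda H^3$, as in~\cite{BFT,BN}. The moduli interpretation of the Burkhardt
quartic is also classical~\cite{Coble,Hunt}. We use its arithmetic form from~\cite{BN}, and the idea
of twisting its symmetric model comes from~\cite{BF}.

Two comments on scope are in order. First, the last two of the fifteen curves have bad reduction
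at~$3$, as their conductors in~\cite{CCG} show, although the theorem there asserts good reduction.
Theorem~\ref{thm:bcgp} therefore does not apply to them. We correct the statement and prove their
modularity in~\S\ref{sec:bad}. Second, our method is special to the prime~$3$, and we do \emph{not}
reprove~\cite[Theorem~3.5]{CCG}, which treats two more curves using $5$-torsion. We also do not
recompute the conductors and discriminants tabulated in~\cite{CCG}. Of these data we use only the
primes dividing the discriminants.

\section{Identifying the mod-\texorpdfstring{$3$}{3} representation}

Throughout, $C$ is given by $y^2=f(x)$ with $f$ separable of degree five or six, and $A=\Jac(C)$.
A prime~$'$ denotes conjugation of a real quadratic field $F=\Q(\sqrt{d})$.

\subsection{Inductions from \texorpdfstring{$\GL_2(\F_3)$}{GL2(F3)}}
Write $p=(p_0,\dots,p_4)$ for the binary quartic $p_0X^4+4p_1X^3+6p_2X^2+4p_3X+p_4$. Recall the
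invariants
\begin{gather*}
I(p)=p_0p_4-4p_1p_3+3p_2^2,\qquad J(p)=p_0p_2p_4+2p_1p_2p_3-p_2^3-p_0p_3^2-p_1^2p_4,\\
\langle p,q\rangle=p_0q_4-4p_1q_3+6p_2q_2-4p_3q_1+p_4q_0.
\end{gather*}
The cubic resolvent of~$p$ is $4T^3-I(p)T+J(p)$.

\begin{prop} \label{prop:plane}
Let $C$ be defined over a field~$k$ of characteristic zero. Let $\psi,\Phi_0,\Phi_1,\Phi_2$ be
linearly independent quartics over~$k$, and put $\Phi=\Phi_0+x\Phi_1+x^2\Phi_2$. Suppose that
$$I(\psi)=I(\Phi)=\langle\psi,\Phi\rangle=0,\qquad J(\psi)\ne0,\qquad J(\Phi)=cf(x)$$
with $c\in k^\times$. Then $A[3]$ contains a $G_k$-stable plane~$V$ with cyclotomic determinant,
and $G_k$ permutes the four lines of~$V$ as it permutes the four roots of~$\psi$. Moreover, $V$ is
isomorphic to the $3$-torsion of every smooth fiber over $x\in\PP^1(k)$ of the elliptic surface
$$\EE:\ cy^2=J(\Phi+Z\psi).$$
\end{prop}

\begin{proof}
We regard polynomials in~$x$ as binary forms. The quartic~$\psi$ has distinct roots and $I(\psi)=0$,
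so over~$\kbar$ we may assume that $\psi=4X^3+4=(0,1,0,0,4)$. For $\Phi=(p_0,\dots,p_4)$, the
hypotheses become
$$p_3=p_0,\qquad p_0(p_4-4p_1)+3p_2^2=0.$$
The quadratic forms $p_0$, $p_2$, $p_4-4p_1$ are the coordinates of~$\Phi$ in $\psi^\perp/\psi$, so
they are linearly independent. Hence they equal $l^2$, $lm$, $-3m^2$ for independent linear forms
$l,m$. Put $z=Z+p_1-m^2$. After rescaling~$y$, the equation of~$\EE$ reads
$$y^2=4z^3+(l^3-m^3-3mz)^2.$$
This is the Hesse family. Its points of order three satisfy
$z\bigl((l^3-m^3-mz)^3+l^3z^3\bigr)=0$, so they are
$$\bigl(0,\pm(l^3-m^3)\bigr),\qquad \bigl(z_\zeta,\pm\sqrt{-3}\,\zeta l z_\zeta\bigr)
\quad\text{with}\quad z_\zeta=\frac{l^3-m^3}{m-\zeta l},\quad \zeta^3=1.$$
Thus $V=\EE[3]$ is contained in $\EE(\kbar(x))$. It is a $G_k$-module that specializes isomorphically
to the $3$-torsion of each smooth rational fiber, so its determinant is cyclotomic. The coordinates
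$Z_P,y_P$ of a nonzero $P\in V$ are forms of degrees $2$ and~$3$.

Each $y_P$ is a product of three of the four linear factors of $l(l^3-m^3)$. On the other hand, the
values of~$\Phi$ at the roots $X=\infty$ and $X=-\zeta$ of~$\psi$ are $l^2$ and $-3(m-\zeta^2l)^2$.
Matching $\pm P$ with the root at which $\Phi$ is coprime to~$y_P$ is therefore a bijection. It does
not depend on coordinates, so it is $G_k$-equivariant.

It remains to embed $V$ in~$A[3]$. Let $S\subset\PP(1,1,2,3)$ be the normal surface over~$\kbar$
defined by the equation of~$\EE$. Its fibers over the $x$-line are irreducible and linearly
equivalent. Hence its divisor class group, modulo the class of a fiber, is the class group of the
affine generic fiber, namely $\EE(\kbar(x))$. The curve~$C$ is the Cartier divisor $Z=0$. Since $C$
is smooth, $S$ is smooth along~$C$, and we may restrict divisor classes to~$C$. A fiber restricts to
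the canonical class~$K$. A nonzero section $P\in V$ restricts to an effective divisor~$D_P$ of degree
two, lying over the zeros of~$Z_P$. Put $D_0=K$. Then $D_P+D_Q-D_{P+Q}-K$ is equivalent to a multiple
of~$K$ and has degree zero. So $P\mapsto[D_P-K]$ is a $G_k$-equivariant homomorphism $V\to A[3]$.

If some $P\ne0$ were in the kernel, then $D_P$ would be a fiber of $C\to\PP^1$. A section meets each
fiber once, so $Z_P$ would have a double zero at a root of~$f$. As $f\equiv y_P^2\bmod Z_P$, that
would be a multiple root of~$f$, a contradiction.
\end{proof}

The hypotheses are easy to satisfy. Take $a=a_0+a_1$ and $b=b_0+b_1$ in~$F$, with $a_0,b_0\in\Q$ and
$a_1,b_1\in\Q\sqrt{d}$. Put $D=a_1^2$, and define polynomials in~$\Q[t]$ by
\begin{gather*}
R=t^2-2b_0t+b_1^2,\qquad M=a_1b_1-a_0t,\qquad N=(a_0^2-D)t+2(Db_0-a_0a_1b_1),\\
g_{a,b}(t)=tR^2+4M^3-\tfrac92DMR-\tfrac{27}{16}D^2N.
\end{gather*}

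\begin{lemma} \label{lem:family}
Suppose that $a_1\ne0$ and $b^2\ne a^3$. Suppose also that $n(x)^6g_{a,b}(t(x))=\gamma f(x)$, where
$\gamma\in\Q^\times$ and $t(x)$ is a M\"obius transformation over~$\Q$ with denominator~$n(x)$. Then
Proposition~\ref{prop:plane} applies over~$F$ with $c=-\gamma$ and
$$\psi=X^4-6aX^2-8bX-3a^2,\qquad J(\psi)=-4(b^2-a^3).$$
\end{lemma}

\begin{proof}
We have $\psi=(1,0,-a,-2b,-3a^2)$, so $I(\psi)=0$. Take $\Phi=(t,\tfrac34D,M,R,-3N)$. The identity
$tN=M^2-DR$ gives $I(\Phi)=0$ and $J(\Phi)=-g_{a,b}$. Also
$$\langle\psi,\Phi\rangle=-3N-6aM+6bD-3a^2t=0.$$
The coefficients of $1,t,t^2$ in~$\Phi$ are independent, as one sees from $p_0,p_1,p_3$. They are
rational, hence orthogonal to~$\psi'$ too, whereas $\langle\psi,\psi'\rangle=-12D\ne0$. So $\psi$ is
not in their span. Now substitute $t=t(x)$ and multiply $\Phi$ by~$n(x)^2$.
\end{proof}

The quartic~$\psi$ also determines the image.

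\begin{lemma} \label{lem:image}
Let $C$ be defined over~$\Q$, and suppose that Proposition~\ref{prop:plane} applies over~$F$. Assume
that $\Delta=-J(\psi)/4$ is not a cube in~$F$. Assume also that, for some split prime
$\ell=\lambda\lambda'$, the quartic~$\psi$ has a root in~$F_{\lambda'}$ but none in~$F_\lambda$. Then
$A[3]=V\oplus V'$ is induced from~$V$, and $V\otimes V'$ is absolutely irreducible. The image
of~$\rhobar_{A,3}$ is $G_{768}$ if $\Delta\Delta'$ is a cube, $G'_{768}$ if $\Delta/\Delta'$ is a
cube, and $G_{2304}$ otherwise.
\end{lemma}

\begin{proof}
The resolvent $T^3-\Delta$ has group~$S_3$ over~$F$. A subgroup of~$S_4$ that surjects onto~$S_3$ is
either $S_4$ or a point stabilizer, so $\psi$ has group~$S_4$. All transitive actions of~$S_4$ on
four points are isomorphic, and exactly one of $\psi,\psi'$ has a root in~$F_\lambda$. Their
splitting fields are therefore distinct. In particular, the planes $V$ and~$V'$ are irreducible and
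not isomorphic, so $A[3]=V\oplus V'=\Ind V$. Since $V^\vee(1)\simeq V\not\simeq V'$, they are
orthogonal for the Weil pairing. Thus the image~$G$ lies in~$G_{2304}$.

Every proper quotient of~$S_4$ factors through~$S_3$. By Goursat's lemma, the image of~$G_F$ in
$\PGL(V)\times\PGL(V')=S_4\times S_4$ contains the product of the two Klein four-groups. Commutators
of lifts give $(-1,1)$ and $(1,-1)$, so $G\supset Q_8\times Q_8$. This subgroup already acts
absolutely irreducibly on $V\otimes V'$. Its fixed field is
$F(\zeta_3,\sqrt[3]{\Delta},\sqrt[3]{\Delta'})$. If neither $\Delta\Delta'$ nor $\Delta/\Delta'$ is a
cube, this field has degree~$36$, and $|G|=64\cdot36=2304$. Otherwise it has degree~$12$, and
$|G|=768$. By Kummer theory, its group over~$\Q(\zeta_3)$ is then $S_3$ when $\Delta\Delta'$ is a
cube, and $\Z/6\Z$ when $\Delta/\Delta'$ is a cube.
\end{proof}

\subsection{Inductions from \texorpdfstring{$\GL_2(\F_9)$}{GL2(F9)}}
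We use the following standard facts about the Burkhardt quartic
$$B_0:\ y_0(y_0^3+y_1^3+y_2^3+y_3^3+y_4^3)+3y_1y_2y_3y_4=0;$$
see~\cite[Chapter~5]{Hunt} and~\cite{BN,BF}.
\begin{enumerate}
\item[(i)] Its projective automorphism group is $\Gamma=\PSp_4(\F_3)$, and every automorphism is
defined over~$\Q(\zeta_3)$. The reflections in~$\Gamma$ are the images of the noncentral involutions
of~$\Sp_4(\F_3)$. Over~$\Q(\zeta_3)$, it is isomorphic to $\sigma_1=\sigma_4=0$ in~$\PP^5$, where the
$\sigma_i$ are the elementary symmetric functions. In particular $S_6\subset\Gamma$.
\item[(ii)] The complement of the Hessian in~$B_0$ is, over~$\Q$ and $\Gamma$-equivariantly, the
moduli space of genus two curves~$C$ with a symplectic isomorphism
$\iota:\Sigma=(\Z/3\Z)^2\times\mu_3^2\to\Jac(C)[3]$. After projection from a point~$\alpha$ of this
complement, the linear and quadratic polars at~$\alpha$ meet in a conic. The cubic polar cuts out on
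this conic the six branch points of the corresponding curve.
\end{enumerate}

Let $L$ be a quintic field. Write $s$ for the trace of the algebra $L\times\Q$, and identify $L$
with $\ker(s)$ by $u\mapsto(u,-\Tr u)$. Products inside $s(\cdot)$ are taken in $L\times\Q$; for
example, $s(uw)=\Tr(uw)+\Tr(u)\Tr(w)$. By Newton's identities, the form
$$B(u)=2s(u^4)-s(u^2)^2$$
equals $-8\sigma_4$, so it defines a twist~$B$ of~$B_0$. Expanding $B(\alpha+\tau v)$ in powers
of~$\tau$ gives, up to constants, the three polars
\begin{align*}
B_1(v)&=2s(\alpha^3v)-s(\alpha^2)s(\alpha v),\\
B_2(v)&=6s(\alpha^2v^2)-s(\alpha^2)s(v^2)-2s(\alpha v)^2,\\
B_3(v)&=2s(\alpha v^3)-s(\alpha v)s(v^2).
\end{align*}

\begin{prop} \label{prop:quintic}
Let $L$ have Galois group~$S_5$ and positive discriminant, and let $F$ be its quadratic resolvent
field. Suppose that $\alpha\in L\smallsetminus\Q$ and $v=v_0+v_1x+v_2x^2\in L[x]$ satisfy
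$$B(\alpha)=B_1(v)=B_2(v)=0,\qquad B_2(v_1)\ne0,\qquad B_3(v)=cf(x)$$
with $c\in\Q^\times$. Then $\rhobar_{A,3}$ has image~$G_{480}$. Moreover,
$A[3]\otimes\F_9=V\oplus V'$ is induced from a representation~$V$ of~$G_F$ with cyclotomic
determinant, and $V\otimes V'$ is absolutely irreducible.
\end{prop}

\begin{proof}
The linear form~$B_1$ is nonzero because $\alpha$ has degree five. The identity $B_2(v)=0$ makes the
Gram matrix of $v_0,v_1,v_2$ antidiagonal, with entries nonzero multiples of~$B_2(v_1)$. So $B_2$ is
nondegenerate on $\ker(B_1)/\alpha$. This means that $\alpha$ lies off the Hessian and that $v$
parametrizes the conic. By~(ii), the curve attached to~$\alpha$ is isomorphic to~$C$ over~$\Qbar$.

Use the six coordinates of $(L\times\Q)\otimes\Qbar$, and let $\kappa$ be the automorphism
of~$\Gamma$ given by complex conjugation of matrix entries. It commutes with~$S_6$. By~(i), the group
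$G_{\Q}$ acts on $\Aut(B_{\Qbar})=\Gamma$ through $S_5\times\langle\kappa\rangle$, by its actions on
the embeddings of~$L$ and on~$\zeta_3$. Since $F$ is real, every element of this product occurs.

We claim that $\Aut(C_{\Qbar})=\{\pm1\}$. The reduced automorphism group is the stabilizer
of~$\alpha$ in~$\Gamma$. It is Galois stable, and so is normalized by~$A_5$. In genus two it is
cyclic, dihedral, or~$S_4$, so its own automorphism group is solvable. Hence it commutes with~$A_5$,
and acts by scalars on each summand of $L=\Q\oplus\ker(\Tr)$. The form~$B$ has nonzero terms of
bidegrees $(0,4)$ and~$(1,3)$, so the two scalars are equal. This proves the claim.

Choose an isomorphism $h:B\to B_0$ over~$\Qbar$, and write $h(\alpha)=(C,\iota)$. For
$\sigma\in G_{\Q}$, put $\xi_\sigma=\sigma(h)h^{-1}\in\Gamma$. Since $\alpha$ is rational,
$\sigma(h(\alpha))=\xi_\sigma h(\alpha)$. By the claim, this says that
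$$\iota^{-1}\rhobar_{A,3}(\sigma)\iota=\pm\,\xi_\sigma^{-1}\rhobar_\Sigma(\sigma).$$
Conjugation by $\rhobar_\Sigma(\sigma)$ is the Galois action on $\Aut(B_{0,\Qbar})$. Conjugation by
the right side is therefore the Galois action on $\Aut(B_{\Qbar})$. As $\PGSp_4(\F_3)$ acts
faithfully on~$\Gamma$, the projective image of~$\rhobar_{A,3}$ is $S_5\times\langle\kappa\rangle$.
The similitude character is cyclotomic, so $\kappa$ has similitude~$-1$.

Let $G$ be the image of~$\rhobar_{A,3}$, and let $j\in G$ lift~$\kappa$. Since $A_5$ is perfect, $j$
commutes with its preimage. An element of order five acts irreducibly on~$\F_3^4$, so $\F_3[j]$ is a
field, and $j^2=-1$. Thus $|G|=480$. Having similitude~$-1$, the element $j$ is self-adjoint. Its
eigenspaces $V,V'$ over~$\F_9$ are therefore orthogonal planes. They are stable under the preimage
$\widetilde{A}_5$ of $A_5\times\langle\kappa\rangle$, which is the image of~$G_F$, and their
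determinant is cyclotomic. The remaining elements of~$G$ exchange them, because
$S_5\not\subset\PGL_2(\F_9)$. A transposition is a reflection, so it lifts to an involution by~(i).
Hence $G=\widetilde{A}_5\rtimes\Z/2\Z$. Finally, $V$ and~$V'$ restrict to the two conjugate
two-dimensional representations of~$\SL_2(\F_5)$, whose tensor product is the absolutely irreducible
four-dimensional representation of~$A_5$.
\end{proof}

\subsection{Checking the endomorphism ring}
In both cases, one point count rules out extra endomorphisms.

\begin{lemma} \label{lem:end}
In the situation of Lemma~\ref{lem:image} or Proposition~\ref{prop:quintic}, suppose that
$\#C(\F_q)\ne q+1$ for some prime~$q$ of good reduction that is inert in~$F$. Then
$\End_{\C}(A)=\Z$.
\end{lemma}

\begin{proof}
Let $\chi$ be the quadratic character of~$F$. The group $\NS(A_{\Qbar})/3$ embeds in
$H^2(A_{\Qbar},\mu_3)$. The constituents of the latter are $1$, $\chi$, and an irreducible
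four-dimensional representation coming from $V\otimes V'$. Now $\NS(A_{\Qbar})$ has rank at most four
and contains the principal polarization. So it either has rank one, or satisfies
$\NS(A_{\Qbar})\otimes\Q\simeq1\oplus\chi$.

In the second case there is an endomorphism $e\ne0$ with $\sigma(e)=\chi(\sigma)e$ for all~$\sigma$.
The surface $A$ is simple over~$\Q$, since $A[3]$ is irreducible. So $e$ is an isogeny from $A$ to
its twist by~$\chi$, which forces $\#C(\F_q)=q+1$. Hence the Picard number is one. A complex abelian
surface of Picard number one has endomorphism ring~$\Z$, by Albert's classification
and~\cite[\S4]{Shimura}.
\end{proof}

\section{Examples}

We list the curves in the order of~\cite[Theorem~3.2]{CCG}, completing the square in rows $3$, $8$,
and~$13$. Their discriminants are supported on $\{2,5,7\}$ in rows $1$--$13$, and on $\{2,3,5\}$ in
rows $14$ and~$15$. The last column is used only in the proof.

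\begin{theorem} \label{thm:main}
For each curve $C:y^2=f(x)$ below, the Jacobian~$A$ is modular and $\End_{\C}(A)=\Z$. The
representation $\rhobar_{A,3}\otimes\Fbar_3$ is induced from $F=\Q(\sqrt{d})$, and $\rhobar_{A,3}$ is
vast and tidy with the stated image. At~$3$, the surface $A$ is ordinary and $3$-distinguished. Its
reduction there is good in rows $1$--$13$, and semistable of toric rank one in rows $14$ and~$15$.
{\footnotesize
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|r|l|l|r|l|}
\hline
 & $f(x)$ & $\im(\rhobar)$ & $d$ & $q,\ \#C(\F_q)$\\
\hline
$1$ & $x^6-10x^4+2x^3+31x^2-13x-18$ & $G_{480}$ & $5$ & $17,\ 24$\\
$2$ & $-5x^6-20x^5-10x^4+36x^3+22x^2-20x$ & $G'_{768}$ & $5$ & $23,\ 27$\\
$3$ & $-16x^5-92x^4-88x^3+296x^2-160x+25$ & $G_{2304}$ & $5$ & $3,\ 7$\\
$4$ & $16x^6-46x^4+10x^3+46x^2-9x-17$ & $G_{480}$ & $5$ & $3,\ 7$\\
\hline
$5$ & $2x^5-8x^4+26x^2-7x-26$ & $G_{2304}$ & $2$ & $11,\ 6$\\
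$6$ & $x^5-x^4-4x^3-44x^2-60x-100$ & $G_{2304}$ & $2$ & $3,\ 1$\\
$7$ & $x^5-17x^4+70x^3+26x^2-35x-29$ & $G_{2304}$ & $2$ & $3,\ 7$\\
$8$ & $52x^6-116x^5-39x^4+164x^3+24x^2+80x+80$ & $G_{2304}$ & $2$ & $13,\ 8$\\
$9$ & $x^5-11x^4-2x^3-34x^2-5x-25$ & $G_{768}$ & $2$ & $3,\ 1$\\
$10$ & $-2x^6-41x^5-48x^4+54x^3+42x^2-49x$ & $G_{2304}$ & $2$ & $3,\ 7$\\
$11$ & $2x^5+34x^4-16x^3-52x^2-13x-1$ & $G'_{768}$ & $2$ & $3,\ 1$\\
$12$ & $8x^6-24x^5-4x^4+20x^3+49x^2-21x-28$ & $G_{2304}$ & $2$ & $3,\ 1$\\
\hline
$13$ & $256x^5-32x^4+156x^3+5x^2+10x+5$ & $G_{480}$ & $10$ & $17,\ 15$\\
$14$ & $15x^5+23x^4+20x^3+28x^2+12x-4$ & $G_{2304}$ & $10$ & $11,\ 3$\\
$15$ & $3x^5+7x^4+28x^3+20x^2+28x-36$ & $G_{2304}$ & $10$ & $11,\ 15$\\
\hline
\end{tabular}
\end{center}
}
\end{theorem}

The rest of this section is the proof. The parameters below were found by $3$-adic and real
approximation, but only the exact identities they satisfy are used.

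\subsection{The twelve solvable images}
In eleven rows, substitution shows that $n^6g_{a,b}(t)=\gamma f$ for the following values. Here
$n\in\{1,x,x\pm1\}$ is the denominator of~$t$, and $\eta=1+\sqrt2$ and $\phi=(1+\sqrt5)/2$ are the
fundamental units. The entry $\ell,r,X_0$ records that $\psi$ has no root modulo $(\ell,\sqrt d-r)$,
and has the simple root~$X_0$ modulo $(\ell,\sqrt d+r)$.
{\footnotesize
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|r|l|l|l|l|l|l|}
\hline
 & $a$ & $b$ & $t$ & $\gamma$ & $\Delta=b^2-a^3$ & $\ell,r,X_0$\\
\hline
$2$ & $-4-2\sqrt5$ & $16+7\sqrt5$ & $15-\frac{10}{x}$ & $5000$ & $5\phi^{12}$ & $11,7,3$\\
$3$ & $\frac75(5+2\sqrt5)$ & $\frac75(17+8\sqrt5)$ & $\frac75(9-4x)$ & $64(\frac75)^5$
 & $(\frac{14}{5})^2\phi^4$ & $29,18,21$\\
\hline
$5$ & $-1-\sqrt2$ & $1+\frac12\sqrt2$ & $x$ & $\frac12$ & $\frac12\eta^4$ & $7,4,3$\\
$6$ & $3+2\sqrt2$ & $3+\sqrt2$ & $2x+2$ & $32$ & $-8(11+8\sqrt2)$ & $7,4,2$\\
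$7$ & $-2+2\sqrt2$ & $-2+\sqrt2$ & $x-5$ & $1$ & $2(31-22\sqrt2)$ & $17,11,1$\\
$9$ & $4+2\sqrt2$ & $8+4\sqrt2$ & $2x+2$ & $32$ & $-(2\sqrt2)^3\eta^2$ & $17,6,2$\\
$10$ & $-5+10\sqrt2$ & $35+5\sqrt2$ & $40-\frac{70}{x}$ & $10^5\cdot7^3$ & $400(3-\sqrt2)^2$
 & $17,11,14$\\
$11$ & $10-5\sqrt2$ & $-40+25\sqrt2$ & $5x-15$ & $\frac{3125}{2}$ & $-50\eta^{-3}$ & $71,12,9$\\
$12$ & $3+2\sqrt2$ & $15+7\sqrt2$ & $10+\frac{14}{x-1}$ & $2^5\cdot7^3$ & $28(8+5\sqrt2)$
 & $17,11,6$\\
\hline
$14$ & $3-\frac25\sqrt{10}$ & $\frac{27}{5}-\sqrt{10}$ & $\frac25(2-\frac{1}{x+1})$ & $(\frac25)^5$
 & $\frac{8}{25}(2\sqrt{10}-7)$ & $13,6,1$\\
$15$ & $3-\frac65\sqrt{10}$ & $\frac35(1-\sqrt{10})$ & $-\frac65(3x+1)$ & $-81(\frac65)^5$
 & $\frac{72}{25}(17\sqrt{10}-53)$ & $13,6,11$\\
\hline
\end{tabular}
\end{center}
}

The curve in row~$8$ has no rational Weierstrass point, so we apply Proposition~\ref{prop:plane}
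directly. With $w=x-1$ we have $f=(4w^3-7w+7)(13w^3+49w^2+63w+35)$. Take
\begin{align*}
\Phi&=(17,16,13,39,117)\,w^2-7\,(2,1,8,\tfrac{23}{2},2)\,w+35\,(-1,1,1,\tfrac12,1),\\
\psi&=5(2X^4-2X^3+11X-8)+\sqrt2\,(-2X^4+26X^3+27X^2-21X+33).
\end{align*}
The hypotheses hold with $c=-(35/2)^2$. Here $\Delta=-\frac{175}{32}(379-268\sqrt2)$ and
$(\ell,r,X_0)=(17,6,0)$.

By Hensel's lemma, the local hypothesis of Lemma~\ref{lem:image} holds in all twelve rows. In rows
$2$, $9$, and~$11$, the element $\Delta$ is visibly not a cube, while $\Delta\Delta'$ is a cube in
row~$9$ and $\Delta/\Delta'$ is a cube in rows $2$ and~$11$. In the other nine rows the norm
$\Delta\Delta'$ is not a cube. Neither is $\Delta/\Delta'$: it is the eighth power of the fundamental
unit in rows $3$ and~$5$, and otherwise it has valuation prime to~$3$ at a place above~$7$ (if $d=2$)
or above~$3$ (if $d=10$). Lemma~\ref{lem:image} gives the stated images.

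\subsection{The three icosahedral images}
In rows $1$, $4$, and~$13$ we apply Proposition~\ref{prop:quintic} to $L=\Q(\theta)$ with the
following data. The identities are verified by expanding in powers of~$\theta$, whose traces are
given by Newton's recurrence.

\smallskip\noindent
\emph{Row $1$.} Here $\theta^5-\theta^4-2\theta^3+12\theta^2-9\theta+9=0$, with discriminant
$5\cdot3780^2$, and
\begin{align*}
\alpha&=\theta^4-\theta^3-\theta^2+11\theta-10, & v_2&=-3\theta^3-17\theta^2-37\theta+17,\\
v_1&=-9\theta^3-26\theta^2+29\theta-34, & v_0&=24\theta^3+86\theta^2+46\theta+19.
\end{align*}

\noindent
\emph{Row $4$.} Here $3\theta^5-56\theta^2-70\theta-140=0$, with discriminant $5\cdot853776^2$, and
\begin{align*}
\alpha&=2/\theta, & v_2&=12(\theta^3+6\theta^2-5\theta-17),\\
v_1&=15\theta^3-18\theta^2-60\theta-160, & v_0&=3(\theta^3-28\theta^2+15\theta+18).
\end{align*}

\noindent
\emph{Row $13$.} Here $42\theta^5-140\theta^3+15\theta^2+200=0$, with discriminant
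$10\cdot1035531000^2$, and
\begin{align*}
\alpha&=20/\theta, & v_2&=4(17598\theta^3+11334\theta^2-17500\theta-44215),\\
v_0&=-\tfrac14v_2-49311\theta^2, & v_1&=19446\theta^3+26529\theta^2-184100\theta-31205.
\end{align*}

In each case $B(\alpha)=B_1(v)=B_2(v)=0$ and $B_3(v)=cf$, with the values below.
{\footnotesize
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|r|l|l|l|l|}
\hline
 & $s(\alpha^2)$ & $s(\alpha v)$ & $B_2(v_1)$ & $c$\\
\hline
$1$ & $120$ & $30(82x^2-29x-166)$ & $1134000$ & $3402000$\\
$4$ & $-6/5$ & $-6(8x^2+80x+7)$ & $-174240$ & $1916640$\\
$13$ & $-60$ & $8400(284x^2-1883x-71)$ & $-6480000\cdot5479^2$ & $\frac{45}{7}(30\cdot5479)^3$\\
\hline
\end{tabular}
\end{center}
}

The first quintic is Eisenstein at~$2$ in the variable $\theta-1$, and the second is Eisenstein
at~$7$. The third has irreducible factors of degrees $2$ and~$3$ over~$\Q_5$, by its Newton polygon,
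and of degrees $1$ and~$4$ modulo~$11$. So all three are irreducible. Their Newton polygons at $3$,
$3$, and~$5$ respectively have a slope with denominator~$3$, so their Galois groups contain~$A_5$.
The discriminants then show that each group is~$S_5$ and that $F$ is as stated.

\subsection{Endomorphisms and modularity}
We now know that all fifteen representations are induced, vast, and tidy. Lemma~\ref{lem:end} and the
point counts in Theorem~\ref{thm:main} give $\End_{\C}(A)=\Z$.

The Cartier--Manin matrix of $y^2=\sum f_ix^i$ over~$\F_3$ is
$$\begin{pmatrix}f_2&f_1\\ f_5&f_4\end{pmatrix}.$$
In every row it has trace zero and nonzero determinant modulo~$3$, so its eigenvalues are nonzero
and distinct. In rows $1$--$13$ the reduction is good, hence ordinary and $3$-distinguished, and
Theorem~\ref{thm:bcgp} shows that $A$ is modular.

\subsection{The two curves with bad reduction at \texorpdfstring{$3$}{3}} \label{sec:bad}
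In rows $14$ and~$15$, the reduction of~$f$ modulo~$3$ is a separable quartic. The special fiber
of~$C$ is therefore irreducible with a single node, at infinity, and $A$ is semistable of toric rank
one. The matrix above shows that $H^1(C_{\Fbar_3},\Z_3)$ has rank two, with Frobenius eigenvalues
that are distinct modulo~$3$. Hence $\rho=H^1(A_{\Qbar},\Q_3)$ is \emph{$3$-distinguished ordinary of
weight two}: its restriction to~$G_{\Q_3}$ has a Lagrangian subrepresentation that is a sum of two
residually distinct unramified characters.

We use the lifting theorem from which Theorem~\ref{thm:bcgp} is deduced,
namely~\cite[Theorem~8.4.1]{BCGP}. It says that a $3$-distinguished ordinary $\rho$ of weight two,
with inverse cyclotomic similitude, is modular under three conditions:
\begin{enumerate}
\item $\rhobar$ is vast and tidy;
\item $\rhobar\simeq\rhobar_{\pi,3}$ for a cuspidal $\pi$ on $\GSp_4/\Q$ of weight two and central
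character $|\cdot|^2$ that is ordinary at~$3$;
\item $\rho$ and $\rho_{\pi,3}$ are pure at every finite place.
\end{enumerate}
We already have~(1), and the surface~$\EE$ supplies~$\pi$. Its fiber at $t=\infty$, in the
coordinate $z=1/Z$, is
$$E:\ \gamma y^2=z(z^2-4bz+4\Delta),$$
and $E[3]\simeq V$ by Proposition~\ref{prop:plane}. The cubic has discriminant $2^8a^3\Delta^2$. The
prime~$3$ splits in $\Q(\sqrt{10})$, and the valuations of $(a,b,\Delta,\gamma)$ at the two places
are
$$(0,0,0,0),\ (0,0,2,0)\quad\text{in row }14,\qquad (2,3,6,9),\ (1,1,2,9)\quad\text{in row }15.$$
In both rows, $E$ thus has good ordinary reduction at the first place and multiplicative reduction
at the second.

The curve~$E$ is modular by~\cite{FLS}. Its Hilbert modular form is not Galois invariant, since
$V\not\simeq V'$. By~\cite{JLR}, it lifts to a cuspidal~$\pi$ of weight two with
$\rho_{\pi,3}=\Ind H^1(E_{\Qbar},\Q_3)$, so that $\rhobar_{\pi,3}\simeq\rhobar$. The component
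$\pi_3$ is the generic representation whose parameter is the sum of those of~$E$ at the two places.
It has type~IIa, and its Iwahori eigenvalues correspond to the symplectic flags stable under
Frobenius and monodromy~\cite[Appendix~A]{RoSch}. A flag beginning with the two unit roots is one of
these, so $\pi$ is ordinary at~$3$. This proves~(2). Finally, (3) holds because both representations
come from abelian varieties. Thus $A$ is modular, and Theorem~\ref{thm:main} is proved. \qed

\begin{example}
Here is the whole computation for row~$5$, the curve with good reduction outside $\{2,5\}$. With
$R=x^2-2x+\frac12$, we have
$$\tfrac12(2x^5-8x^4+26x^2-7x-26)=xR^2+4(x-1)^3-9(x-1)R+\tfrac{27}{4}(x-2).$$
So $A[3]$ contains a plane over~$\Q(\sqrt2)$ whose lines correspond to the roots of
$$\psi=X^4+6(1+\sqrt2)X^2-(8+4\sqrt2)X-3(3+2\sqrt2).$$
At the two primes above~$7$, this reduces to $X^4+2X^2+4X+2$, which has no root, and to
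$X^4+3X^2+X+1$, which has the simple root~$3$. Since $\Delta\Delta'=1/4$ and
$\Delta/\Delta'=\eta^8$, the image is~$G_{2304}$. The Cartier--Manin matrix has characteristic
polynomial $T^2+1$, so $A$ is modular. Lastly $\#C(\F_{11})=6$, so $\End_{\C}(A)=\Z$.
\end{example}

\end{document}
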